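\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\np}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\sort}{sort}
\newcommand{\mono}{\textnormal{ParMonoPA}}
\newcommand{\tree}{\textnormal{ParTreePA}}
\newcommand{\emclock}{\textnormal{EM-ClockPA}}

\title{Non-Linear Preferential Attachment\\ in Linear Work and Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In preferential attachment, each of $N$ new nodes links to $\ell$ distinct earlier nodes, chosen with probability proportional to a function $f$ of their current degrees. For $f(d)=d^\alpha$ and $\ell=1$, Allendorf, Meyer, Penschuck and Tran simulate this process on $\np$ processors in expected time $\Oh((\sqrt N+N/\np)\log\np)$.

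We give an exact sampler with linear work and polylogarithmic depth. It applies to every non-decreasing $f$ with polynomially bounded ratios, every $\ell$ and every seed graph. For $\ell=1$, a second sampler handles all positive $f$ in $\Oh(n\log n)$ work and $\Oh(\log^3n)$ depth, where $n$ is the final number of nodes. These two results are unlikely to have a common generalization: with neither monotonicity nor a bound on $\ell$, sampling is $\mathsf P$-hard. Finally, we generate the general model in external memory at the cost of sorting, without assuming that the distinct degrees fit into internal memory.
\end{abstract}

\section{Introduction}

Preferential attachment is a standard model of growing networks~\cite{BA}. Its non-linear variants produce degree distributions that range from stretched exponentials to a single dominant hub~\cite{KRL}. The model is sequential by definition, since every edge changes the distribution of all later ones. We ask how much of this sequentiality a generator has to reproduce. We use the model of Allendorf, Meyer, Penschuck and Tran~\cite{AMPT}.

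\begin{definition}[Preferential attachment]\label{def:pa}
Let $G_0$ be a \emph{seed graph} on $n_0$ nodes, let $1\le\ell\le n_0$, and let $f$ be a positive function. A node of degree $d$ has \emph{weight} $f(d)$. In step $i=1,\dots,N$, we draw $\ell$ \emph{hosts} from $G_{i-1}$ one after another, each with probability proportional to its weight among the nodes not yet drawn. Joining a new node to these hosts gives $G_i$. We write $n=n_0+N$.
\end{definition}

Only $f(0),\dots,f(n)$ matter. We denote the ratio of the largest to the smallest of these values by $\rho$, and set $f(d)=f(n)$ for $d>n$. In the \emph{polynomial} model $f(d)=d^\alpha$, isolated seed nodes are never drawn. We may delete them and set $f(0)=1$, so that $\rho=n^\alpha$.

\subsection*{Related Work}

For linear $f$, a host can be found by copying an endpoint of a random earlier edge. This leads to efficient sequential~\cite{BB}, parallel~\cite{MM,SS} and external memory~\cite{MP} generators. For other $f$, dynamic weighted sampling~\cite{HMM,MVN} gives fast sequential generators.

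The best proven parallel bound that we know for the non-linear case is due to Allendorf et al.~\cite{AMPT}. For the polynomial model, analyzed with $\ell=1$, they obtain expected time $\Oh((\sqrt N+N/\np)\log\np)$, where $\alpha>1$ requires $N=\omega(n_0)$. Their batches end at the first sample that may depend on another sample of the same batch, which causes the term $\sqrt N$. They also give an I/O-efficient generator for general $f$ that keeps the distinct degrees in internal memory, and ask for this restriction to be removed.

Earlier, Machta and Machta~\cite{MM} proposed parallel algorithms for polynomial attachment trees that repeatedly tighten lower bounds on the attachment probabilities. Their goal is small depth on polynomially many processors. For $0<\alpha<1$, they predict $\Oh(\log N)$ iterations by a calculation that ignores fluctuations, supported by simulations. For $\alpha>1$, they argue for a constant number of iterations after a sequential start; this algorithm fails if the leading node is overtaken. The idea that iterated bounds should give small depth is thus theirs.

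We borrow several general techniques. Liu and Yin~\cite{LY} simulate single-site Markov chains in parallel by fixed-point iteration with shared randomness, under a bound on influences. Crossing upper and lower bounds is familiar from perfect sampling of anti-monotone systems~\cite{HN}. Exponential keys, weight classes and oversampling are established tools for sampling from fixed weights~\cite{HS}. We also use the continuous-time embedding of urns and trees~\cite{AK,RTV} and the analysis of parallel best-first search by Karp and Zhang~\cite{KZ}.

\subsection*{Our contribution}

Our main result is the algorithm \mono{} (Section~\ref{sec:par}). For every non-decreasing $f$, every $\ell$ and every seed graph, it samples $G_N$ exactly in expected time
\[
\Oh\Big(\frac{n_0+N\ell}{\np}+\log^{C}(n\rho)\Big)
\]
on a CRCW-PRAM, where $C$ and the hidden factor are absolute constants (Theorem~\ref{thm:main}). The work is linear in the size of input and output, and hence optimal. The depth is polylogarithmic whenever $\log\rho$ is, in particular for all polynomial models. On the CREW-PRAM of~\cite{AMPT}, the bound gains the same factor $\log\np$ as theirs. So we replace $\sqrt N$ by a polylogarithm, drop the condition on the seed, and allow many more functions and all $\ell$. We do not optimize $C$.

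Section~\ref{sec:general} treats functions that are not monotone. For $\ell=1$ and any positive $f$, we obtain expected time $\Oh(n\log n/\np+\log^3n)$ on a CREW-PRAM, regardless of $\rho$ (Theorem~\ref{thm:tree}). For unrestricted $\ell$, even approximate sampling is $\mathsf P$-hard, already if $f$ takes four polynomially bounded values (Theorem~\ref{thm:hard}). Section~\ref{sec:em} gives a short answer to the external memory question of~\cite{AMPT}.

\subsection*{Preliminaries and notation}

The input consists of $N$, $\ell$, the seed degrees and constant-time access to $f$. The output is the list of new edges. As usual for exact weighted sampling, real arithmetic, rounding, $\exp$, $\ln$ and uniform variates have unit cost.

We use the following primitives. Prefix sums and selection take linear work and polylogarithmic depth~\cite{JaJa}. On a CRCW-PRAM, so does \emph{semisorting}, i.e., grouping equal keys, in expectation~\cite{GSSB}. A step of a CRCW-PRAM can be simulated without concurrent writes in time $\Oh(\log\np)$~\cite{JaJa}. In the I/O-model~\cite{AV}, $\sort(x)$ is the cost of sorting $x$ items, and $x$ priority queue operations take $\Oh(\sort(x))$ I/Os~\cite{Arge}.

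We scale $f$ so that $1\le f\le\rho$, and put $K=\lceil\log_2(2n\rho)\rceil$. Weight vectors are indexed by all $n$ nodes, with weight $0$ for nodes that have not arrived. Vectors are compared coordinatewise, and $w_{(1)}\ge w_{(2)}\ge\dots$ are the sorted entries of $w$. The indicator of a condition is written $[\cdot]$.

\section{Sampling Method}\label{sec:race}

Let $w$ be a weight vector with at least $\ell$ positive entries. In a \emph{race}, each node $v$ draws an independent exponential \emph{key} $\kappa_v$ of rate $w_v$, where rate $0$ gives $\kappa_v=\infty$. The $\ell$ nodes with the smallest keys \emph{win}. By memorylessness, the winners are distributed as the hosts in Definition~\ref{def:pa}.

Let $\delta(w)$ be the $\ell$-th smallest key, and let $\delta_{-v}(w)\le\infty$ be the $\ell$-th smallest key among the nodes other than $v$. Then $v$ wins if and only if $\kappa_v<\delta_{-v}(w)$, and
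\begin{equation}\label{eq:order}
\min\{\kappa_v,\delta_{-v}(w)\}\le\delta(w)\le\delta_{-v}(w).
\end{equation}
Put $D(w)=\E\,\delta(w)$ and $R(w)=\sum_{j\ge\ell}w_{(j)}$. The function $D$ is non-increasing. Viewing keys as ringing times of clocks, the total rate of the clocks still running is at least $R(w)$ until the race ends. Hence $1/\sum_vw_v\le D(w)\le\ell/R(w)$.

For an independent exponential $\kappa$ of rate $x>0$, define
\[
\theta_v(x;w)=\E\min\{\kappa,\delta_{-v}(w)\},
\]
which is non-increasing in $x$ and $w$. We have $\Pr(\kappa<T)=x\,\E\min\{\kappa,T\}$ for every $T\ge0$ independent of $\kappa$. So if the weight of $v$ is replaced by $x$, then $v$ wins with probability $x\,\theta_v(x;w)$.

\begin{lemma}\label{lem:race}
\textup{(a)} We have $\theta_v(x;w)\ge D(w)/(1+xD(w))$. If $r\le w$ and $r_v\le x$, then $\theta_v(x;w)\le\min\{1/x,D(r)\}$.

\textup{(b)} Two nodes $u\ne v$ both win with probability at most $2\min\{1,w_uD(w)\}\min\{1,w_vD(w)\}$.
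\end{lemma}

\begin{proof}
Suppose that $j<\ell$ clocks have rung at some stopping time. The other clocks are fresh, and in a fresh race on all nodes at least $\ell-j$ of the winners are among them. Thus the expected remaining duration is at most $D(w)$.

Apply this at time $\kappa$. With $\theta=\E\min\{\kappa,\delta(w)\}\le\theta_v(x;w)$, we get $D(w)\le\theta+x\theta D(w)$, which gives the lower bound in (a). The upper bound follows from~\eqref{eq:order} with $w_v$ replaced by $x$.

By (a), node $u$ wins with probability at most $\min\{1,w_uD(w)\}$. The same bound, applied to the race that remains when $u$ rings, shows that $v$ wins after $u$ with conditional probability at most $\min\{1,w_vD(w)\}$. Adding the opposite order gives (b).
\end{proof}

Next we bound how strongly $D$ reacts to growing weights. Fix a \emph{reference} vector $r$ with entries in $\{0\}\cup[1,\rho]$, at least $\ell$ of them positive. Define
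\begin{gather*}
\tau=D(r),\qquad \vartheta(x)=\frac{\tau}{1+x\tau},\qquad \nu(x)=\max\big\{0,\ \ell-|\{u:r_u>x\}|\big\},\\
\psi(y)=\int_0^y\frac{dx}{R(r)+x\,\nu(x)},\qquad \Psi(w)=\sum_v\big(\psi(w_v)-\psi(r_v)\big).
\end{gather*}
Note that $\vartheta(x)\le\min\{\tau,1/x\}\le2\vartheta(x)$.

\begin{lemma}\label{lem:lip}
There is an absolute constant $A$ such that, whenever $r\le w\le w'\le\rho$ and $\Psi(w')\le1/(10K^2)$,
\[
D(w)-D(w')\le AK\sum_v\int_{w_v}^{w'_v}\vartheta(x)\,\psi'(x)\,dx .
\]
\end{lemma}

\begin{proof}
We raise one coordinate at a time. Let $w$ now be any intermediate vector, let $x=w_v>0$, and write $\delta=\delta(w)$ and $R=R(r)$. Realize $\kappa_v$ as a unit exponential divided by $x$. Since $\delta$ is $\kappa_v$ clipped to an interval determined by the other keys,
\[
-\frac{\partial D}{\partial w_v}=\frac1x\,\E[\delta;\ \kappa_v=\delta].
\]
It suffices to bound this by $\Oh(K\vartheta(x)\psi'(x))$.

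\emph{Case $x\nu(x)\le R$.} Here $\psi'(x)\ge1/(2R)$. Condition on the first $\ell-1$ winners and their keys. If $v$ is not among them, then $\delta\le\kappa_v$, and $v$ is the last winner with probability at most $x/R$, independently of $\delta$. Hence
\[
\E[\delta;\ \kappa_v=\delta]\le\frac xR\,\E\min\{\delta,\kappa_v\}\le\frac{2x\vartheta(x)}R .
\]

\emph{Case $x\nu(x)>R$.} Here $\nu(x)\ge1$, $x\ge r_{(\ell)}\ge1$ and $\psi'(x)\ge1/(2x\nu(x))$. Cut $[x,(1+1/K)x]$ into $K$ equal pieces. As $\nu$ is non-decreasing and $\nu\le\ell<2^K$, some piece $[y,y']$ has $\nu(y')\le2\nu(y)$. On this piece $\psi'\ge1/(5x\nu(y))$. So each node with $r_u\le y$ and $w_u>y'$ contributes at least $1/(5K^2\nu(y))$ to $\Psi(w)$, and there are at most $\nu(y)/2$ such nodes. Consequently at most $\ell-\nu(y)/2$ nodes have $w_u>y'$. Every set of $\ell$ winners therefore contains at least $\nu(x)/2$ nodes of weight at most $(1+1/K)x$.

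Given the set of winners and $\delta=z$, a winner $u$ is last with probability proportional to $\chi(w_uz)$, where $\chi(t)=t/(e^t-1)$; this is read off the joint density of the keys. We have $-1<(\ln\chi)'<0$. If $xz\le2K$, the nodes just found thus satisfy $\chi(w_uz)\ge e^{-2}\chi(xz)$, and $v$ is last with conditional probability at most $2e^2/\nu(x)$. It follows that
\[
\E[\delta;\ \kappa_v=\delta]\le\frac{2e^2}{\nu(x)}\min\Big\{\tau,\frac{2K}x\Big\}+\E[\kappa_v;\ x\kappa_v>2K].
\]
The last term is $(2K+1)e^{-2K}/x\le(2K+1)/(n\rho)^2$. Since $\min\{\tau,1/x\}\ge1/(n\rho)$ and $\nu(x)\le n$, both terms are $\Oh(K\vartheta(x)/\nu(x))$, as required.
\end{proof}

From now on, $\gamma$ is a parameter with $0<\gamma\le\min\{1/(10K^2),1/(4AK)\}$. If $r\le w\le\rho$ and $\Psi(w)\le\gamma$, then Lemma~\ref{lem:lip} gives $D(w)\ge\tau/2$. By Lemma~\ref{lem:race},
\begin{equation}\label{eq:theta}
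\tfrac12\vartheta(x)\le\theta_v(x;w)\le2\vartheta(x)\qquad\text{for }x\ge r_v .
\end{equation}
The upper bound holds for all $w\ge r$.

\section{Parallel Algorithm}\label{sec:par}

Throughout this section, $f$ is non-decreasing. Like the algorithm of~\cite{AMPT}, ours proceeds in batches, but a batch may contain many dependent samples. The dependencies are of two kinds. A node that wins becomes more likely to win again, and it also makes winning harder for the others. The first effect can be arbitrarily strong, and we compute it exactly for each node. The second is weak on average, and we resolve it by iteration.

\subsection{ParMonoPA}

For each step $i$ and node $v$, let $\Pi_{i,v}$ be an independent unit-rate Poisson process on $(0,\infty)^2$, and put
\[
\kappa_{i,v}(x)=\min\{z:(z,y)\in\Pi_{i,v},\ y\le x\}.
\]
This key is exponential of rate $x$ and non-increasing in $x$. It defines the race of step $i$, with order statistics $\delta_i(w)$ and $\delta_{i,-v}(w)$, for all $w$ at once. Let $\mathcal F_i$ be generated by the processes of steps $1,\dots,i$, and let $d_i$ be the degree vector obtained by running the first $i$ races in order. A degree vector $\xi$ also stands for its weight vector in expressions such as $D(\xi)$ and $\Psi(\xi)$.

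Consider a batch that starts after step $s$, and let $w^0$ be the weight vector of $d_s$. A \emph{trajectory} is a sequence of degree vectors $\xi_s=d_s,\xi_{s+1},\dots$ in which each step adds the new node with degree $\ell$ and raises each older degree by $0$ or $1$. We define the trajectory $\zeta=F(\xi)$ by
\begin{equation}\label{eq:F}
\zeta_i(v)=\zeta_{i-1}(v)+\big[\kappa_{i,v}\big(f(\zeta_{i-1}(v))\big)<\delta_{i,-v}(\xi_{i-1})\big].
\end{equation}
So each node uses its own up-to-date degree and takes the degrees of its competitors from $\xi$.

Let $a^0$ be the trajectory that never raises a degree. Let $b^0$ be given by~\eqref{eq:F} with the thresholds $\delta_{i,-v}(w^0)$. Put
\[
a^{k+1}=F(b^k),\qquad b^{k+1}=F(a^k).
\]
Larger thresholds in~\eqref{eq:F} give a larger trajectory: if two copies of a degree are equal, the one with the larger threshold moves whenever the other does. Thus $F$ reverses order, and $a^0\le F(\xi)\le b^0$ for all $\xi$. As $F(d)=d$, induction gives
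\begin{equation}\label{eq:sandwich}
a^0\le a^1\le\dots\le d\le\dots\le b^1\le b^0 .
\end{equation}

To limit the work, we end a batch when $b^0$ moves too far from $d_s$. Let $\hat w$ be $w^0$ with its positive entries rounded up to powers of two, let $\hat R=R(\hat w)\in[R(w^0),2R(w^0)]$, and define
\[
\load(w)=\sum_v\min\Big\{1,\ \frac{\ell\,(w_v-w^0_v)}{\hat R+\ell w^0_v}\Big\}.
\]
Algorithm~\ref{alg:mono} has two parameters, $\gamma$ and a power of two $L\le N$, which we fix in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cost} explains how to execute it while revealing only a small part of the Poisson processes.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwData{Seed degrees, $N$, $\ell$, non-decreasing $f$}
$s\gets0$\;
\While{$s<N$}{
 Use fresh randomness for all steps after $s$\;
 Compute $b^0$ up to the first step $t$ with $t=\min\{s+L,N\}$ or $\load(b^0_t)>2\gamma\ell$\;
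 \For{$k=0,\dots,4K$}{$a^{k+1}\gets F(b^k)$ and $b^{k+1}\gets F(a^k)$, up to step $t$\;}
 $t'\gets$ the first step $i$ with $i=t$ or $a_i^{4K+1}\ne b_i^{4K+1}$\;
 Read the hosts of steps $s+1,\dots,t'-1$ off $a^{4K+1}$\;
 Obtain the hosts of step $t'$ from its race with degrees $a^{4K+1}_{t'-1}$\;
 $s\gets t'$\;
}
\caption{\mono}\label{alg:mono}
\end{algorithm}

\begin{theorem}\label{thm:correct}
\mono{} outputs a graph with exactly the distribution of Definition~\ref{def:pa}.
\end{theorem}

\begin{proof}
Each batch has $t'>s$. By~\eqref{eq:sandwich}, $a^{4K+1}$ equals $d$ before step $t'$, so the batch outputs the true winners of steps $s+1,\dots,t'$. All trajectories are adapted to $(\mathcal F_i)$, so $t'$ is a stopping time. Replacing the processes after step $t'$ by fresh ones therefore does not change the joint distribution of the processes that are used.
\end{proof}

For the same reason, we may analyze the algorithm as if all batches used one family $(\Pi_{i,v})$.

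\subsection{Number of Batches}

For the analysis, we divide the true process into \emph{phases}. A phase that begins after step $s_0$ uses the weight vector of $d_{s_0}$ as the reference $r$ of Section~\ref{sec:race}. It ends with the first step $i$ such that $i=N$ or $\Psi(d_i)>\eps$, where $\eps=\gamma/60$. The next phase begins after that step. A batch belongs to the phase that contains its first step.

\begin{lemma}\label{lem:phases}
There are $\Oh(K^2/\gamma)$ phases.
\end{lemma}

\begin{proof}
Along the process, the quantity
\[
\Gamma(w)=\ln R(w)+\sum_{j<\ell}\frac{\ln w_{(j)}}{\ell-j+1}
\]
is non-decreasing and lies between $0$ and $\Oh(K^2)$. Write $\Psi(w)=\sum_j(\psi(w_{(j)})-\psi(r_{(j)}))$. For $j\ge\ell$, use $\psi'\le1/R(r)$. For $j<\ell$ and $x\ge r_{(j)}$, use $\nu(x)\ge\ell-j+1$. For $w\ge r$, this gives
\[
\Psi(w)\le\frac{R(w)}{R(r)}-1+\sum_{j<\ell}\frac{\ln(w_{(j)}/r_{(j)})}{\ell-j+1}\le e^{\Gamma(w)-\Gamma(r)}-1 .
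\]
So every phase but the last raises $\Gamma$ by at least $\ln(1+\eps)$.
\end{proof}

Fix a phase and a number $\mu\in[1/n,1]$. As $f$ may have large jumps, the current weight of a node says little about its growth in the next $1/\mu$ steps. We therefore work with a forecast of this growth. For degrees $j$ with $f(j)\ge r_v$, let
\[
\psi_v(j)=\min\{\gamma,\ \psi(f(j))-\psi(r_v)\},\qquad p(j)=f(j)\,\vartheta(f(j))\le1 .
\]
Consider a walk that, at position $j'$, moves to $j'+1$ with probability $p(j')/(p(j')+\mu)$ and halts otherwise. Let $h_v(j)$ be the expected value of $\psi_v$ at the end of a walk started at $j$, and put $\phi_v=h_v-\psi_v$. Then $0\le\psi_v\le h_v\le\gamma$. Conditioning on the first move gives
\begin{equation}\label{eq:h}
h_v(j+1)-h_v(j)=\frac{\mu\,\phi_v(j)}{p(j)}\ge0 .
\end{equation}
All nodes with $r_v=0$ have the same value $h_v(\ell)$, which we call $h_*$. Summing over the nodes present in a degree vector $\xi$, define
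\[
Z_\mu(\xi)=\frac{h_*}\mu+\sum_vh_v(\xi(v)).
\]
If $Z_\mu(\xi)<\gamma$, no $\psi_v(\xi(v))$ is truncated, and so $\Psi(\xi)\le Z_\mu(\xi)$. If a step adds a node and raises each $\xi(v)$ with probability $\pi_v$, the expected increase of $Z_\mu$ is
\begin{equation}\label{eq:drift}
h_*+\mu\sum_v\frac{\pi_v}{p(\xi(v))}\,\phi_v(\xi(v)).
\end{equation}

The next two lemmas show that a large forecast ends the phase soon, while a small forecast makes the batch long.

\begin{lemma}\label{lem:large}
If a batch starts with $Z_\mu(d_s)>2\eps$, the expected number of remaining steps in its phase is $\Oh(K/\mu)$.
\end{lemma}

\begin{proof}
Consider any remaining step of the phase and condition on the past. Let $Z$ and $(1+X)Z$ be the values of $Z_\mu$ before and after the step. Since $Z_\mu(d_i)$ is non-decreasing in $i$, we have $X\ge0$ and $Z>2\eps$. The phase has not ended, so $\sum_v\psi_v\le\eps\le Z/2$, and thus
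\[
Z/2\le h_*/\mu+\sum_v\phi_v\le Z ,
\]
where all functions are evaluated at the current degrees. By~\eqref{eq:theta}, the ratios $\pi_v/p$ in~\eqref{eq:drift} lie in $[1/2,2]$. Hence $\mu/4\le\E X\le2\mu$.

The increase $XZ$ consists of $h_*\le\mu Z$ and one term~\eqref{eq:h} for each winner. Each such term is at most $\gamma\le30Z$. By Lemma~\ref{lem:race}(b), two nodes of degrees $j,j'$ both win with probability at most $8p(j)p(j')$. The sum over the winners therefore has second moment at most $30Z\cdot2\mu Z+8(\mu Z)^2$, and $\E X^2=\Oh(\mu)$. By the Cauchy--Schwarz inequality,
\[
\E\ln(1+X)\ge\E\frac X{1+X}\ge\frac{(\E X)^2}{\E X+\E X^2}=\Omega(\mu).
\]
As $2\eps<Z_\mu\le2n\gamma$, the total increase of $\ln Z_\mu$ is $\Oh(K)$. Optional stopping gives the claim.
\end{proof}

\begin{lemma}\label{lem:small}
Let $1/\mu\le L$ be an integer. If a batch starts with $Z_\mu(d_s)\le2\eps$, then $t'\ge\min\{s+1/\mu,N\}$ with probability at least $1/2$.
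\end{lemma}

\begin{proof}
We condition on $\mathcal F_s$. Let $\sigma$ be the first $i\ge s$ with $i=\min\{s+1/\mu,N\}$ or $Z_\mu(b^0_i)\ge\gamma$. By~\eqref{eq:drift} and the upper bound in~\eqref{eq:theta}, $(1+2\mu)^{-(i-s)}Z_\mu(b_i^0)$ is a non-negative supermartingale. The maximal inequality gives
\[
\Pr\big(\sigma<\min\{s+1/\mu,N\}\big)\le2e^2\eps/\gamma\le1/4 .
\]
For $i<\sigma$, the weight vector $w$ of $b_i^0$ has $\Psi(w)<\gamma$. Using $\min\{1,z\}\le2\ln(1+z)$ and $\hat R+\ell x\ge R(r)+x\nu(x)$, we obtain
\[
\load(w)\le2\sum_v\int_{w_v^0}^{w_v}\frac{\ell\,dx}{\hat R+\ell x}\le2\ell\,\Psi(w)<2\gamma\ell .
\]
Thus $t\ge\sigma$. It remains to show that $a^{4K+1}$ and $b^{4K+1}$ agree up to step $\sigma$ with probability at least $3/4$.

We measure the gap between $a_i^k$ and $b_i^k$ in three ways:
\begin{align*}
\Delta_i^k&=D(a_i^k)-D(b_i^k),\\
U_i^k&=\sum_v\ \sum_{a_i^k(v)\le j<b_i^k(v)}\vartheta(f(j))\,\big(\psi_v(j+1)-\psi_v(j)\big),\\
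\Phi_i^k&=\sum_v\ \sum_{a_i^k(v)\le j<b_i^k(v)}\frac{\phi_v(j)}{f(j)} .
\end{align*}
For $i<\sigma$, Lemma~\ref{lem:lip} and~\eqref{eq:sandwich} give
\begin{equation}\label{eq:DU}
\Delta_i^k\le AK\,U_i^k .
\end{equation}
We claim that, also for $i<\sigma$,
\begin{equation}\label{eq:Phi}
\E[\Phi_{i+1}^{k+1}\mid\mathcal F_i]\le(1+2\mu)\,\Phi_i^{k+1}-\tfrac12U_i^{k+1}+\gamma\Delta_i^k .
\end{equation}

To prove this, fix a node $v$ and abbreviate
\[
a=a_i^{k+1}(v),\quad b=b_i^{k+1}(v),\quad\theta^+(j)=\theta_v(f(j);a_i^k),\quad\theta^-(j)=\theta_v(f(j);b_i^k).
\]
In step $i+1$, the upper degree moves with probability $f(b)\theta^+(b)$ and the lower one with probability $f(a)\theta^-(a)$. So the expected change in the contribution of $v$ to $\Phi^{k+1}$ is
\begin{equation}\label{eq:split}
\big(\theta^+(b)-\theta^-(b)\big)\phi_v(b)+\big(\theta^-(b)\phi_v(b)-\theta^-(a)\phi_v(a)\big).
\end{equation}

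For the first term, let $\kappa=\kappa_{i+1,v}(f(b))$, and omit the step index of $\delta$. The difference
\[
\min\{\kappa,\delta_{-v}(a_i^k)\}-\min\{\kappa,\delta_{-v}(b_i^k)\}
\]
vanishes unless the second minimum is $\delta_{-v}(b_i^k)$, which is at least $\delta(b_i^k)$. The first minimum is at most $\delta(a_i^k)$, by~\eqref{eq:order} and $b\ge a_i^k(v)$. Taking expectations yields
\begin{equation}\label{eq:inject}
\theta^+(b)-\theta^-(b)\le\Delta_i^k .
\end{equation}
Also $\phi_v(b)\le h_v(b_i^0(v))$. Summed over $v$, the first terms of~\eqref{eq:split} are thus at most $Z_\mu(b_i^0)\Delta_i^k\le\gamma\Delta_i^k$.

We telescope the second term over $a\le j<b$. Since $\theta^-$ is non-increasing and $\phi_v\ge0$, equations~\eqref{eq:h} and~\eqref{eq:theta} give
\begin{align*}
\theta^-(j+1)\phi_v(j+1)-\theta^-(j)\phi_v(j)
&\le\theta^-(j)\Big(\frac{\mu\phi_v(j)}{p(j)}-\big(\psi_v(j+1)-\psi_v(j)\big)\Big)\\
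&\le2\mu\frac{\phi_v(j)}{f(j)}-\tfrac12\vartheta(f(j))\big(\psi_v(j+1)-\psi_v(j)\big).
\end{align*}
Summing over $j$ and $v$ proves~\eqref{eq:Phi}, as the arriving node has no gap.

Let $\omega_i=(1+2\mu)^{-(i+1-s)}$, which lies in $[e^{-2},1]$ for $s\le i<\sigma$, and put $S_k=\E\sum_{s\le i<\sigma}\omega_i\Delta_i^k$. Multiply~\eqref{eq:Phi} by $\omega_i[i<\sigma]$, take expectations and sum over $i$. The terms with $\Phi$ telescope. Since $\Phi_s^{k+1}=0\le\Phi_\sigma^{k+1}$, we get
\[
\E\sum_{s\le i<\sigma}\omega_iU_i^{k+1}\le2\gamma S_k .
\]
Together with~\eqref{eq:DU}, this gives $S_{k+1}\le2AK\gamma S_k\le S_k/2$. Moreover, $S_0\le n\tau\le n^2$.

Finally, suppose that $i<\sigma$ and $a_i^{k+1}=b_i^{k+1}$. By~\eqref{eq:inject}, the two trajectories separate in step $i+1$ with conditional probability at most $n\rho\Delta_i^k$. So they separate by step $\sigma$ with probability at most $e^2n\rho S_k\le e^2n^3\rho\,2^{-k}$. For $k=4K$, this is below $1/4$.
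\end{proof}

\begin{lemma}\label{lem:batches}
The expected number of batches is $\Oh(N/L+K^4/\gamma)$.
\end{lemma}

\begin{proof}
The \emph{level} of a batch is the largest $q\in\{1,\dots,\log_2L\}$ with $Z_{2^{-q}}(d_s)\le2\eps$, or $0$ if there is none. A batch of level $q$ is \emph{long} if it outputs at least $2^q$ steps or reaches step $N$. By Lemma~\ref{lem:small}, and trivially for $q=0$, each batch is long with conditional probability at least $1/2$. It thus suffices to count long batches.

At most $N/L+1$ long batches have level $\log_2L$. Now fix a phase and a smaller level $q$. The first batch of this level in the phase has $Z_{2^{-q-1}}(d_s)>2\eps$. By Lemma~\ref{lem:large}, the phase then lasts for an expected $\Oh(K2^q)$ further steps, and so has an expected $\Oh(K)$ long batches of level $q$. There are at most $K$ such levels, and $\Oh(K^2/\gamma)$ phases by Lemma~\ref{lem:phases}.
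\end{proof}

\subsection{Cost of a Batch}\label{sec:cost}

We first run all races of a batch with the fixed weights $w^0$. Only a small fraction of their outcomes can change afterwards, so we can afford polylogarithmic work for each of these.

\begin{lemma}\label{lem:cost}
There is an absolute constant $c\ge2$ such that, after preprocessing with expected work $\Oh(n_0+K^c)$ and depth $\Oh(K^c)$, each batch takes expected work $\Oh(L\ell+\gamma K^cL\ell+K^c)$ and expected depth $\Oh(K^c)$, given its starting state.
\end{lemma}

\begin{proof}
We keep the nodes in $\Oh(K)$ arrays, one for each value of $\hat w_v$. The array sizes determine $\hat R$. After a batch, $\Oh(L\ell)$ nodes are inserted or moved. This takes linear work with semisorting and prefix sums, filling holes from the ends of the arrays. Below, we consider the \emph{window} of steps $s<i\le\min\{s+L,N\}$.

\medskip\noindent\emph{Base races.}
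Call $(i,v)$ a \emph{base hit} if $v$ wins race $i$ with weights $w^0$. If at most $16\ell$ nodes are present, we draw all keys. Otherwise, we use the array sizes to find $z$ with $\sum_v\min\{1,\hat w_vz\}=16\ell$, and list the pairs $(i,v)$ with key at most $z$. For this, we select the pairs of each array independently with probability $\min\{1,\hat w_vz\}$, by geometric skips within chunks of constant expected yield. We then thin them to probability $1-e^{-w_v^0z}$ and draw their keys.

The number of listed pairs of one step is a sum of independent indicators with mean in $[4\ell,16\ell]$. By Chebyshev's inequality, it is at least $\ell$ with probability at least $1/2$. Steps with fewer than $\ell$ nodes repeat the procedure for the key ranges $(z,2z],(2z,3z],\dots$, keeping the first key of each node. Selection then gives all base hits with their keys, in expected work $\Oh(L\ell+K^{\Oh(1)})$.

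We also sort the base hits of each node by step. The base races are independent and identically distributed. So, given that a node has $q$ base hits, their steps form a uniform $q$-subset of the window. Semisorting them into $q$ equal ranges and sorting each range by comparing all pairs takes expected work $\Oh(q)$.

\medskip\noindent\emph{Computing one degree over time.}
We will need the following routine. The degree of a node rises at a known sorted list of steps, and at each of $q$ further steps it rises if a given test succeeds. Each test is monotone in the degree. By binary search, the $j$-th test becomes a threshold $c_j$ on the number $z$ of earlier successes. Thus we have to evaluate all prefixes of the sequence of maps $z\mapsto z+[z\ge c_j]$, starting from $z=0$.

A composition of $q'$ such maps has the form $H(z)=z+|\{c'\in T:c'\le z\}|$ for a multiset $T$ of size $q'$. Indeed, if $H$ is followed by a map with multiset $T'$, the result has the multiset consisting of $T$ and the values $\min\{z:H(z)\ge c'\}$ for $c'\in T'$. We compute these multisets up a balanced tree by binary search and sorting, and pass the values of $z$ down the tree. This takes work $qK^{\Oh(1)}$ and depth $K^{\Oh(1)}$. The degree at any given step is then available by binary search.

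\medskip\noindent\emph{Exceptional pairs.}
Let $e_{i,v}=\min\{\kappa_{i,v}(w_v^0),\delta_i(w^0)\}$, which equals $\delta_i(w^0)$ except at base hits. Call $(i,v)$ \emph{exceptional} for weight $x$ if $\Pi_{i,v}$ meets $(0,e_{i,v})\times(w_v^0,x]$. Then $b^0$ raises $v$ in step $i$ if and only if $(i,v)$ is a base hit or is exceptional for $f(b^0_{i-1}(v))$. The points above height $w_v^0$ are independent of the base races, and
\[
\E\,e_{i,v}\le\min\Big\{\frac1{w_v^0},\frac\ell{R(w^0)}\Big\}\le\frac{4\ell}{\hat R+\ell w_v^0}.
\]
Hence, for any $\mathcal F_{i-1}$-measurable $w\ge w^0$,
\begin{equation}\label{eq:exc}
\E\big[\,|\{v:(i,v)\text{ is exceptional for }w_v\}|\ \big|\ \mathcal F_{i-1}\big]\le4\load(w).
\end{equation}

A \emph{probe} takes a node $v$, an interval $I$ of steps and weights $w_v^0\le y<y'$. It reports all $i\in I$ for which $\Pi_{i,v}$ meets $(0,e_{i,v})\times(y,y']$. There are none with probability $\exp(-(y'-y)\sum_{i\in I}e_{i,v})$. Otherwise, we bisect $I$ recursively with the corresponding conditional probabilities. Using prefix sums over the $\delta_i(w^0)$ and over each node's base hits, the work is $K^{\Oh(1)}$ per probe and per reported pair. An empty probe costs only $\Oh(1)$ if the positions of the ends of $I$ among the base hits of $v$ are known.

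When a pair is first reported, we draw the whole function $x\mapsto\min\{e_{i,v},\kappa_{i,v}(x)\}$ on $[w_v^0,\rho]$, conditionally on what is known, and ignore later reports of this pair. This is a step function. From a value $z$, it drops after an exponential distance of rate $z$ to a uniform value in $(0,z)$. Since $e_{i,v}\le\delta_i(w^0)$ is dominated by a sum of $\ell$ unit exponentials, the number of drops is $\Oh(K)$ with an exponential tail. So the pairs that exceed a suitable bound $\Oh(K)$ add only $\Oh(1)$ expected work in total.

\medskip\noindent\emph{Computing $b^0$.}
To \emph{round} a weight $w_v$, we round $w_v-w_v^0$ up to an element of $\{0\}\cup\{2^j/n^3:j\ge0\}$. Each node has $\Oh(K)$ rounded weights, and a vector of load $\lambda$ has load at most $2\lambda+1/n$ after rounding. We start with the trajectory $\xi$ that counts only base hits, and repeat the following pass.
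\begin{enumerate}
\item Cut the window after the first step $i$ with $\load(\xi_i)>2\gamma\ell$, if there is one.
\item For all remaining steps $i$ and all nodes $v$, probe the weights up to the rounded value of $f(\xi_{i-1}(v))$ that have not been probed yet.
\item Recompute $\xi$ by the rule for $b^0$, treating unreported pairs as not exceptional.
\end{enumerate}
The successive trajectories $\xi$ are adapted, increase, and stay below $b^0$. In particular, the window is never cut before $t$. Suppose that $\xi(v)$ agrees with $b^0(v)$ up to the $j$-th change in the rounded weight of $b^0(v)$. Then the next pass probes everything that $b^0(v)$ uses up to its next change, and agreement extends to that step. So $\Oh(K)$ passes yield $b^0$, $t$, and all pairs that are exceptional for $b^0$. By~\eqref{eq:exc}, they report an expected $\Oh(K(\gamma L\ell+1))$ pairs.

The first pass computes all loads by prefix sums and uses one probe for each base hit or new node. Apart from reported pairs, its work is $\Oh(L\ell)$. Later passes only touch nodes with a reported pair. Each such node needs the routine above and $\Oh(K)$ probes, one for each range between consecutive rounded weights. The load at a given step is the stored load of the first pass plus a correction for these nodes. It is non-decreasing in the step, so the cut is found by binary search. Altogether, the passes cost $\Oh(L\ell+K^{\Oh(1)})$, plus $K^{\Oh(1)}$ per reported pair.

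\medskip\noindent\emph{Applying $F$.}
Let $X_i$ be the set of nodes that are exceptional for $b^0$ in step $i$. Let $Q_i$ consist of $X_i$ and the $\min\{\ell,|X_i|\}$ base winners with the largest keys; one selection per step finds them. Consider race $i$ with any weights between $w^0$ and those of $b^0_{i-1}$. A node outside $X_i$ either is a base winner and keeps its key, or has a key above $\delta_i(w^0)$ and loses. At most $|X_i|$ nodes can overtake a base winner. So all base winners outside $Q_i$ win, and the remaining places go to the smallest keys in $Q_i$. Keys above $\delta_i(w^0)$ can be treated as infinite, and all others are known.

The test in~\eqref{eq:F} asks whether $v$ wins a race of this kind. Its outcome is therefore fixed for $v\notin Q_i$. For $v\in Q_i$, it compares the key of $v$ with an order statistic of the other keys in $Q_i$. By sorting these keys and using the routine above, we apply $F$ in work $K^{\Oh(1)}(1+\sum_i|X_i|)$. The same bound covers finding $t'$ and running its race. Writing the output takes work $\Oh(L\ell)$.

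All parts have expected depth $K^{\Oh(1)}$, and none of the exponents depends on $\gamma$ or $L$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every non-decreasing $f$, every seed graph and every $\ell\le n_0$, \mono{} adds $N$ nodes in expected time
\[
\Oh\big((n_0+N\ell)/\np+\log^C(n\rho)\big)
\]
on a CRCW-PRAM with $\np$ processors.
\end{theorem}

\begin{proof}
Choose $\gamma=K^{-c}/\max\{10,4A\}$, and let $L$ be the largest power of two that is at most $\max\{1,\gamma N/K^4\}$. By Lemma~\ref{lem:cost}, each batch has conditional expected work $\Oh(L\ell+K^c)$ and depth $\Oh(K^c)$. By Lemma~\ref{lem:batches}, the expected number of batches is $\Oh(K^4/\gamma)$. This number is also $\Oh(N/L)$: for $L>1$ by the choice of $L$, and for $L=1$ because there are at most $N$ batches. In expectation, the total work is thus $\Oh(n_0+N\ell+K^{2c+4})$ and the total depth is $\Oh(K^{2c+4})$. Scheduling on $\np$ processors with prefix sums gives the claim.
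\end{proof}

\section{General Attachment Functions}\label{sec:general}

We now allow any positive $f$. In this setting, the number of hosts affects the parallel complexity.

\subsection{ParTreePA}

Let $\ell=1$. In the continuous-time embedding~\cite{AK,RTV}, a node of degree $d$ is hit after an independent exponential time of rate $f(d)$, and each hit creates a new neighbor of degree $1$. The first $N$ such \emph{events}, in order of time, are distributed as the steps of Definition~\ref{def:pa}. Let $T_N$ be the time of the last of them.

We partition the events into lists of two kinds. The \emph{host list} of a seed node contains all hits on it. The host list of a new node contains all hits on it but the first, and is \emph{opened} by the first. An event in a host list creates some node $u$ and opens a \emph{chain}. The chain consists of the first hit on $u$, the first hit on the node created by that hit, and so on. Thus each event lies in one list and opens one list. The gaps within a list are independent exponentials with known rates, so a segment of a list can be generated by a prefix sum.

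Let $\beta=\lceil n/\log_2^2n\rceil$, and divide each list into \emph{blocks} of sizes $\min\{2^j,\beta\}$, $j=0,1,\dots$. The \emph{predecessor} of a block is the last event of the previous block or, for a first block, the event that opens the list. The \emph{priority} of a block is the time of its predecessor. The first blocks of the seed nodes have priority $0$ and form the initial queue.

In each round, \tree{} removes blocks in order of increasing priority until their total size reaches $\beta$ or the queue is empty. It generates their events and enqueues all blocks that have one of these events as predecessor. It stops once at least $N$ generated events are no later than the smallest priority in the queue, and outputs the first $N$ events.

\begin{lemma}\label{lem:chains}
Among the chains opened by the first $N$ events, let $\eta$ be the largest length of a sequence in which each chain descends from the previous one. Then $\E\,\eta=\Oh(\log n)$.
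\end{lemma}

\begin{proof}
Number the chains in order of opening. When chain $k$ opens, each of the $k$ chains has a most recent node that has not been hit. For chain $k$, this is its first node. The subtrees that later grow from these $k$ nodes are disjoint. Permuting them preserves both the distribution of the process and the numbering of the later chains. Hence, given the past, any fixed later chain descends from chain $k$ with probability at most $1/k$.

By successive conditioning, chains $k_1<\dots<k_{g+1}$ form a line of descent with probability at most $1/(k_1\cdots k_g)$. Summing over all choices gives $\Pr(\eta>g)\le N(1+\ln N)^g/g!$. This is at most $Ne^{-g}$ for $g\ge e^2(1+\ln N)$.
\end{proof}

\begin{theorem}\label{thm:tree}
For $\ell=1$, every positive $f$ and every seed graph, \tree{} samples $G_N$ exactly in expected time $\Oh(n\log n/\np+\log^3n)$ on a CREW-PRAM.
\end{theorem}

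\begin{proof}
Every event that has not been generated is later than the smallest priority in the queue, so the output is correct.

We count rounds as in~\cite{KZ}. Call a block \emph{needed} if its priority is below $T_N$. The algorithm stops once all needed blocks are processed. At most $n$ lists have needed blocks, and a list with $q$ events before $T_N$ has needed blocks of total size at most $2q+1$. So the needed blocks have total size at most $3n$.

They form a forest, in which the parent of a block is the block that contains its predecessor. A path in this forest meets at most $2\eta+1$ lists. It contains $\Oh(\log n)$ blocks of size below $\beta$ per list, and at most $3n/\beta$ blocks of size $\beta$ overall. The height is therefore $\Oh(\eta\log n+\log^2n)$.

At most $3n/\beta$ rounds remove needed blocks of total size at least $\beta$. Every other round removes all needed blocks from the queue, and so increases the least depth of an unprocessed needed block. By Lemma~\ref{lem:chains}, the expected number of rounds is $\Oh(\log^2n)$.

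We store the queue and the generated events in 2--3 trees with subtree sums. These support a batch of $k$ searches, insertions or deletions in time $\Oh(\log n)$ on $k$ processors~\cite{PVW}. A round thus takes work $\Oh(\beta\log n)$ and depth $\Oh(\log n)$. At the end, the ranks of the events give the indices of the new nodes.
\end{proof}

\subsection{Hardness for Many Hosts}

The \emph{greedy independent set} of a graph $H$ on $\{1,\dots,g\}$ contains $j$ if and only if it contains no neighbor of $j$ smaller than $j$. Deciding whether it contains $g$ is $\mathsf P$-complete~\cite{Cook}.

\begin{theorem}\label{thm:hard}
Given $H$, one can construct in logarithmic space a seed graph, a seed node $u$, numbers $\ell$ and $N$, and a table $f$ with values in $\{1,n^4,n^8,n^{12}\}$ such that the following holds with probability at least $1-1/n$: the last new node is adjacent to $u$ if and only if $g$ is not in the greedy independent set of $H$.
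\end{theorem}

\begin{proof}
Assume $g\ge2$, and let $N=g^2$ and $\ell=g+N$. The seed consists of $\ell$ disjoint stars, where the $k$-th center has degree $\ell+kN$. Thus $n=\Oh(g^6)$; put $W=n^4$. Before each step, a center has been hit fewer than $N$ times, and a new node has degree in $[\ell,\ell+N)$. These ranges of degrees are disjoint. So $f$ can assign to each center its own weight as a function of its number of hits.

The centers are \emph{registers} $1,\dots,g$ and \emph{timers} $1,\dots,N$, and $u$ is register $g$. Let $m_i=N+1-i+[g\text{ divides }i]$. This sequence is non-increasing, with $m_1=N$. We choose the weights as follows.
\begin{itemize}
\item New nodes have weight $W^3$.
\item Timer $k$ with $i-1$ hits has weight $W^3$ if $k\le m_i$, and weight $1$ otherwise.
\item Consider register $k$ with $jg-1-q$ hits, where $1\le j\le g$ and $0\le q<g$. It has weight $W$ if $q>0$ and $k$ is a neighbor of $j$ in $H$ with $k<j$. It has weight $W^2$ if $k=j$, and weight $W^3$ otherwise.
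\item All remaining degrees, including degree $1$, have weight $1$.
\end{itemize}
Except with probability $Nn^2/W\le1/n$, no node ever has a smaller key than a strictly heavier node. Assume this, and call a node \emph{live} if its weight exceeds $1$.

By induction on $i$, the live nodes before step $i$ are the $g$ registers, the $i-1$ new nodes, and the first $m_i$ timers, each of which has $i-1$ hits. Their number is $\ell+[g\text{ divides }i]$. If $g$ does not divide $i$, exactly the live nodes are hosts. In step $jg$, one lightest live node is left out. It is a register, since register $j$ has weight $W^2$. Indeed, a register that has been left out $q\le j-1$ times has exactly $jg-1-q$ hits before this step.

Call a register \emph{marked} once it has been left out. If some neighbor $k<j$ of $j$ is marked before step $jg$, one such neighbor is left out, and no new mark appears. Otherwise register $j$ is left out and becomes marked. So the marked registers form the greedy independent set, and $u$ is left out in step $N$ if and only if $g$ belongs to it.
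\end{proof}

Suppose that Definition~\ref{def:pa} could be sampled for all polynomially bounded $f$ and all $\ell$ in polylogarithmic time on polynomially many processors, even with total variation error $1/4$. By Theorem~\ref{thm:hard}, the same machine would decide every problem in $\mathsf P$ in polylogarithmic time with bounded error. For a PRAM with words of logarithmic length, this means $\mathsf P\subseteq\mathsf{BPNC}$.

\section{I/O-Efficient Algorithm}\label{sec:em}

In external memory, it suffices to let the clocks of the losers run on from one race to the next, as in the next reaction method for chemical kinetics~\cite{GB}. We allow any positive $f$ and any $\ell$, and assume that evaluating $f$ causes no I/Os.

\emclock{} keeps a triple $(z,v,d)$ for each node $v$ in an external priority queue ordered by $z$, where $d$ is the degree of $v$. Initially, $z$ is exponential of rate $f(d)$. A step moves the $\ell$ smallest triples to an external stack and outputs their nodes as hosts. Let $T$ be the largest removed value of $z$. The step then reinserts each host with its degree increased by one, and inserts the new node with degree $\ell$. Each inserted node receives the value $T$ plus a fresh exponential whose rate is its current weight.

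\begin{theorem}
\emclock{} samples $G_N$ exactly using $\Oh(\sort(n_0+N\ell))$ I/Os, regardless of the number of distinct degrees.
\end{theorem}

\begin{proof}
Condition on all removals up to the end of a step. By induction and memorylessness, the differences $z-T$ in the queue are independent exponentials whose rates are the current weights. So the next step is a race with the correct weights. The algorithm performs $\Oh(n_0+N\ell)$ operations on a priority queue and a stack, and writes its output sequentially.
\end{proof}

\section{Conclusions}

Preferential attachment with a non-decreasing function of polynomial range can be sampled exactly with linear work and polylogarithmic depth, from any seed and with any number of hosts. For one host, polylogarithmic depth needs no assumption on the function. For arbitrarily many hosts, dropping monotonicity makes the problem $\mathsf P$-hard.

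We leave open the case of non-monotone $f$ with a constant number $\ell\ge2$ of hosts, and whether the dependence on $\log\rho$ in Theorem~\ref{thm:main} can be removed. The exponent $C$ obtained from our proof is large, and we have not implemented the algorithms. Since \mono{} is exact for any batch length, load limit and number of iterations, these parameters can be tuned experimentally without affecting the output distribution.

\end{document}
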